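\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\h}{\mathsf h}
\newcommand{\J}{\mathrm J}
\newcommand{\BMO}{\mathcal{BMO}}
\newcommand{\s}{\sigma}
\newcommand{\one}{\mathbf 1}

\title[Martingale inequalities for continuous filtrations]
{A short proof of the Burkholder--Gundy and Burkholder--Rosenthal
inequalities for continuous filtrations in von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Burkholder--Gundy, Davis and
Burkholder--Rosenthal theorems of Junge and Perrin for noncommutative
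martingales in continuous time. Multiplication by suitable projections
takes the place of ultraproduct algebras, $L_p$-modules, free products and
real interpolation. The argument also shows that the conditioned Hardy
space $\h_1^c$ embeds into $L_1$, which answers one of their questions.
\end{abstract}

\maketitle

\section*{Introduction}

Classical stochastic calculus passes from discrete to continuous time by
means of paths and stopping times. Neither is available in a von Neumann
algebra. Junge and Perrin \cite{JP} nevertheless constructed Hardy spaces
for continuous filtrations, and extended to them the main inequalities for
discrete noncommutative martingales. We show here that this extension
follows from the discrete inequalities by elementary means.

Let $\M$ be a von Neumann algebra with a normal faithful tracial state
$\tau$, and write $L_p=L_p(\M)$. Let $(\M_t)_{0\le t\le1}$ be an increasing
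family of von Neumann subalgebras with $\M_1=\M$, and let $\E_t$ be the
trace preserving conditional expectations. Given a partition
$\s=\{0=t_0<\dots<t_n=1\}$, let $t^-$ be the predecessor of $t\in\s$, with
$0^-=0$. Put $d_0^\s=\E_0$ and $d_t^\s=\E_t-\E_{t^-}$ for $t>0$. The
discrete bracket is $[x,x]_\s=\sum_{t\in\s}|d_t^\s x|^2$, and the discrete
norms are
\begin{gather*}
\|x\|_{H_p^c(\s)}=\|[x,x]_\s\|_{p/2}^{1/2},\qquad
\|x\|_{h_p^c(\s)}=\Big\|\sum_{t\in\s}\E_{t^-}|d_t^\s x|^2\Big\|_{p/2}^{1/2},\\
\|x\|_{h_p^d(\s)}=\Big(\sum_{t\in\s}\|d_t^\s x\|_p^p\Big)^{1/p}.
\end{gather*}
Fix an ultrafilter $\U$ on the set of partitions which contains
$\{\s:\s\supset\rho\}$ for every partition $\rho$. The limits of these three
norms along $\U$ are denoted by $\|x\|_{\HH_p^c}$, $\|x\|_{\h_p^c}$ and
$\|x\|_{\h_p^d}$. For $1\le p<\infty$, the spaces $\HH_p^c$ and $\h_p^c$ are
the completions of $\M$ for the first two. Row spaces are obtained by
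taking adjoints. These definitions and the four theorems below are those of
\cite{JP}.

The first two theorems concern the column space. For $x\in\M$ let
$[x,x]_\U$ be the weak limit of $[x,x]_\s$ along $\U$ in any $L_r$,
$1<r<\infty$. We write $p'$ for the conjugate index, and use the
anti-linear duality given by $\tau(x^*y)$.

\begin{theorem}\label{bracket}
For $1\le p<\infty$ and $x\in\M$,
\[
\|[x,x]_\U\|_{p/2}^{1/2}\simeq\|x\|_{\HH_p^c}\simeq
\begin{cases}\sup_\s\|x\|_{H_p^c(\s)}&\text{if }p<2,\\
\inf_\s\|x\|_{H_p^c(\s)}&\text{if }p\ge2.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{duality}
With equivalent norms, $(\HH_p^c)^*=\HH_{p'}^c$ for $1<p<\infty$, and
$(\HH_1^c)^*=\BMO^c$.
\end{theorem}

We will prove that $\HH_p^c$ and $\h_p^c$ embed injectively into
$L_{\min(p,2)}$, and all sums and intersections are taken there. The main
results are the following. The spaces $\BMO^c$, $\h_p^d$ and $\J_p^d$ are
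recalled in Subsections \ref{ssdual} and \ref{ssdiag}.

\begin{theorem}[Burkholder--Gundy]\label{BG}
With equivalent norms,
\[
L_p=\begin{cases}\HH_p^c+\HH_p^r&\text{if }1<p<2,\\
\HH_p^c\cap\HH_p^r&\text{if }2\le p<\infty.\end{cases}
\]
\end{theorem}

\begin{theorem}[Davis and Burkholder--Rosenthal]\label{BR}
With equivalent norms,
\begin{enumerate}
\item[(i)] $\HH_p^c=\h_p^d+\h_p^c$ if $1\le p<2$, and
$\HH_p^c=\J_p^d\cap\h_p^c$ if $2\le p<\infty$;
\item[(ii)] $L_p=\h_p^d+\h_p^c+\h_p^r$ if $1<p<2$, and
$L_p=\J_p^d\cap\h_p^c\cap\h_p^r$ if $2\le p<\infty$.
\end{enumerate}
\end{theorem}

For $p=1$, assertion (i) is stated in \cite{JP} with the image of $\h_1^c$
in $L_1$ in place of $\h_1^c$, because injectivity was left open there.

There are two obstacles to passing to the limit in the discrete theorems.
First, an element of $\HH_p^c\cap\HH_p^r$ comes with two unrelated
approximating sequences. To put it in $L_p$ by duality, one needs discrete
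decompositions whose pieces are bounded in $L_2$ uniformly in $\s$. In
\cite{JP} these are extracted by real interpolation from Randrianantoanina's
weak type $(1,1)$ decompositions \cite{R2,R3}. An explicit Davis
decomposition with such a bound was later given in \cite{RWX}. We observe
that \emph{any} decomposition can be corrected by one spectral projection
so as to have this bound (Lemma \ref{cut}). The same lemma serves for both
main theorems.

Second, the completions must be shown to consist of operators. In \cite{JP}
this uses $L_p$-modules over an ultrapower of $\M$ for $\HH_p^c$, $p>2$.
For $\h_p^c$, $1<p<2$, it also uses amalgamated free products and the free
Rosenthal inequalities. We replace these constructions by two inequalities
on a fixed partition, \eqref{inj1} and \eqref{inj2}.

Several ideas are borrowed. The monotonicity of the norms in $\s$, the
passage to weak limits, the use of Clarkson's inequality and the pairing
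argument for $p>2$ come from \cite{JP}; we prove what we need of them.
Cutting rows and columns by spectral projections is familiar from work on
Khintchine inequalities and $K$-functionals \cite{HM,Pi,Ca}; see \cite{Mo}
for related $K$-closedness results on martingales. Lemma \ref{cuc} is a
known estimate for Cuculescu's projections \cite{Cu,R1,JRWZ}. Another
approach to continuous time is that of \cite{JKN}, which gives
Burkholder--Gundy norm inequalities for $p\ge2$ and a class of continuous
martingales.

Section 1 contains three elementary lemmas. Section 2 treats $\HH_p^c$, and
Section 3 proves Theorem \ref{BG} without using Theorems \ref{bracket} and
\ref{duality}. Section 4 treats $\h_p^c$, and Section 5 proves Theorem
\ref{BR}. Each of Sections 2--5 starts with the discrete case. We quote
only standard facts on $L_p$-spaces \cite{PX2} and the ordinary discrete
inequalities stated in Theorems \ref{PX}, \ref{doob} and \ref{davis}, all
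of which are inputs of \cite{JP} as well. The interpolation theorems of
\cite{JP} are not revisited. The constants in $\lesssim$ and $\simeq$
depend only on $p$.

\section{Preliminaries}

\subsection{Square functions}

When $\s$ is fixed we write $d_t=d_t^\s$ and $dx=(d_tx)_{t\in\s}$. For a
family $\xi=(\xi_t)_{t\in\s}$ in $L_2$ put
\[
S(\xi)=\Big(\sum_t|\xi_t|^2\Big)^{1/2},\qquad
s(\xi)=\Big(\sum_t\E_{t^-}|\xi_t|^2\Big)^{1/2},\qquad
P\xi=\sum_td_t(\xi_t),
\]
and $\|\xi\|_2=\|S(\xi)\|_2=\|s(\xi)\|_2$. The $d_t$ are mutually orthogonal
projections on $L_2$ whose sum is the identity. Hence $P(dx)=x$,
$\|dx\|_2=\|x\|_2$ and $\|P\xi\|_2\le\|\xi\|_2$. If $\rho\subset\s$, then
$\s$ is the disjoint union of the blocks $I_0=\{0\}$ and
$I_t=\s\cap(t^-,t]$, where $t^-<t$ are consecutive in $\rho$. We have
\begin{equation}\label{blocks}
d_t^\rho=\sum_{k\in I_t}d_k^\s\qquad(t\in\rho).
\end{equation}

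\begin{lemma}\label{basic}
Let $Q$ be $S$ or $s$, let $1\le p<\infty$, and let $e\in\M$ be a projection.
\begin{enumerate}
\item[(i)] The quantity $\|Q(\xi)e\|_p$ is subadditive in $\xi$. It does
not increase if each $\xi_t$ is multiplied on the left by a contraction.
\item[(ii)] $|\tau(x^*y)|\le\|Q(dx)\|_p\|Q(dy)\|_{p'}$ for $x,y\in L_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\langle\xi,\eta\rangle$ be $\sum_t\xi_t^*\eta_t$ or
$\sum_t\E_{t^-}(\xi_t^*\eta_t)$, according to $Q$. For two families
$\xi^1,\xi^2$, the $2\times2$ matrix $(\langle\xi^i,\xi^j\rangle)$ is
positive. The columns $u_1,u_2$ of its square root satisfy
$u_i^*u_j=\langle\xi^i,\xi^j\rangle$. So subadditivity and (ii) are the
triangle and H\"older inequalities for these columns. Finally,
$|f\xi_t|^2\le|\xi_t|^2$ for every contraction $f$.
\end{proof}

\subsection{Completions}

\begin{lemma}\label{closable}
Let $\|\cdot\|$ be a norm on $\M$ which dominates a multiple of
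$\|\cdot\|_r$. Suppose that $\|x\|\le C\liminf_m\|x-y_m\|$ whenever
$x,y_m\in\M$ and $\|y_m\|_r\to0$. Then the natural map from the completion
into $L_r$ is injective.
\end{lemma}

\begin{proof}
If $(y_m)$ is a Cauchy sequence for $\|\cdot\|$ which tends to $0$ in $L_r$,
then $\|y_n\|\le C\liminf_m\|y_n-y_m\|\to0$.
\end{proof}

\subsection{A cutting lemma}

\begin{lemma}\label{cut}
Let $\N$ be a von Neumann algebra with a normal faithful finite trace
$\nu$, not necessarily normalized. Let $1\le p<2$ and $u,w\in L_2(\N)$.
There is a spectral projection $f$ of $|u^*|$ such that $v=fu+(1-f)w$
satisfies
\[
\|v\|_p\le2\|u\|_p,\qquad\|v\|_2\le2\|w\|_2,\qquad w-v=f(w-u).
\]
\end{lemma}

\begin{proof}
The identity holds for any $f$. Take $f=1$ if $u=0$, and $f=0$ if $w=0$.
Otherwise define $\lambda>0$ by $\lambda^{2-p}\|u\|_p^p=\|w\|_2^2$, and let
$f=\one_{[0,\lambda]}(|u^*|)$. Then
\[
\|fu\|_2^2=\nu(f|u^*|^2)\le\lambda^{2-p}\|u\|_p^p=\|w\|_2^2 .
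\]
Since $\nu(1-f)\le\lambda^{-p}\|u\|_p^p$, H\"older's inequality gives
\[
\|(1-f)w\|_p\le\big(\lambda^{-p}\|u\|_p^p\big)^{\frac1p-\frac12}\|w\|_2
=\|u\|_p .
\]
Add the trivial bounds $\|(1-f)w\|_2\le\|w\|_2$ and $\|fu\|_p\le\|u\|_p$.
\end{proof}

\section{The $\HH_p^c$-spaces}

\subsection{The discrete case}

Let $H_p(\s)$ be $H_p^c(\s)+H_p^r(\s)$ if $p<2$, and
$H_p^c(\s)\cap H_p^r(\s)$ if $p\ge2$. Put
$\|z\|_{BMO^c(\s)}=\max_{t\in\s}\|\E_t\sum_{k\ge t}|d_kz|^2\|_\infty^{1/2}$.
We recall the Burkholder--Gundy, Stein and Fefferman--Stein inequalities of
Pisier and Xu.

\begin{theorem}[\cite{PX}]\label{PX}
The following hold with constants independent of the algebra, the
filtration and $\s$.
\begin{enumerate}
\item[(i)] $\alpha_p^{-1}\|x\|_{H_p(\s)}\le\|x\|_p\le\beta_p\|x\|_{H_p(\s)}$
for $1<p<\infty$. The second inequality also holds for $p=1$.
\item[(ii)] $\|P\xi\|_{H_p^c(\s)}\le\gamma_p\|S(\xi)\|_p$ for $1<p<\infty$.
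\item[(iii)] $\|y\|_{H_1^c(\s)}\simeq
\sup\{|\tau(z^*y)|:\|z\|_{BMO^c(\s)}\le1\}$ for $y\in L_2$.
\end{enumerate}
\end{theorem}

By (i) and H\"older's inequality,
$\|x\|_{\min(p,2)}\lesssim\|x\|_{H_p^c(\s)}\lesssim\|x\|_{\max(p,2)}$.
Therefore $L_{\max(p,2)}$ is a dense subspace of $\HH_p^c$, on which the
norm is still the limit along $\U$, and there is a natural map
$\HH_p^c\to L_{\min(p,2)}$. For a fixed $\s$, the norms of $H_p^c(\s)$,
$H_p^r(\s)$ and $h_p^d(\s)$ are equivalent to that of $L_p$, with constants
depending on $\s$.

\subsection{Monotonicity and convexity}

\begin{lemma}\label{mono}
Let $x\in L_{\max(p,2)}$, and let $B=\sum_m\theta_m[x,x]_{\rho_m}$ be a
finite convex combination with $\rho_m\subset\s$ for all $m$. Then
\[
\|B\|_{p/2}^{1/2}\le\beta_p\|x\|_{H_p^c(\s)}\quad(1\le p\le2),\qquad
\|x\|_{H_p^c(\s)}\le\alpha_p\|B\|_{p/2}^{1/2}\quad(2\le p<\infty).
\]
\end{lemma}

\begin{proof}
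Let $y$ be the column with entries $\sqrt{\theta_m}\,d_t^{\rho_m}x$, indexed
by the pairs $(m,t)$ with $t\in\rho_m$. Then $|y|^2=B$. By \eqref{blocks},
$|d_k^\s y|^2=\sum_m\theta_m|d_k^\s x|^2=|d_k^\s x|^2$ for $k\in\s$. Apply
Theorem \ref{PX}(i) to $y$ in a matrix algebra over $\M$.
\end{proof}

In particular, for $\rho\subset\s$,
\begin{equation}\label{monoH}
\begin{aligned}
\|x\|_{H_p^c(\rho)}&\le\beta_p\|x\|_{H_p^c(\s)}&&(1\le p\le2),\\
\|x\|_{H_p^c(\s)}&\le\alpha_p\|x\|_{H_p^c(\rho)}&&(2\le p<\infty).
\end{aligned}
\end{equation}
By continuity this holds for all $x\in L_p$.

\begin{proof}[Proof of Theorem \ref{bracket}]
The second equivalence follows from \eqref{monoH}. For the first, let
$\ell=\|x\|_{\HH_p^c}$ and $0<\varepsilon<\ell$. The set $W$ of partitions
$\rho$ with $|\|x\|_{H_p^c(\rho)}-\ell|<\varepsilon$ belongs to $\U$. The
brackets are bounded in $L_{2p}$ by Theorem \ref{PX}(i). By Mazur's lemma,
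$[x,x]_\U$ is a limit in $L_{2p}$ of convex combinations $B$ of brackets
$[x,x]_\rho$ with $\rho\in W$. The function $B\mapsto\tau(B^{p/2})$ is
concave for $p\le2$ and convex for $p\ge2$. Together with Lemma \ref{mono},
this gives
\[
\ell-\varepsilon\le\|B\|_{p/2}^{1/2}\le\beta_p\ell\quad(p\le2),\qquad
\alpha_p^{-1}\ell\le\|B\|_{p/2}^{1/2}\le\ell+\varepsilon\quad(p\ge2).
\]
Let $B\to[x,x]_\U$, and then $\varepsilon\to0$.
\end{proof}

\subsection{Injectivity}

\begin{prop}\label{injH}
For $1\le p<\infty$, the map $\HH_p^c\to L_{\min(p,2)}$ is injective.
\end{prop}

\begin{proof}
We check the hypothesis of Lemma \ref{closable}. If $p\le2$ and $y_m\to0$
in $L_p$, then \eqref{monoH} gives, for every $\rho$,
\[
\|x\|_{H_p^c(\rho)}=\lim_m\|x-y_m\|_{H_p^c(\rho)}
\le\beta_p\liminf_m\|x-y_m\|_{\HH_p^c},
\]
and we take the limit in $\rho$.

Let $p>2$. Fix $x,y\in\M$, $\delta>0$ and $\s$, and put
$e=\one_{[0,\delta]}(S(dy))$. Then $\tau(1-e)\le\delta^{-2}\|y\|_2^2$. By
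Lemma \ref{basic}(i) and H\"older's inequality,
\begin{equation}\label{inj1}
\begin{aligned}
\|S(dx)\|_p&\le\|S(d(x-y))e\|_p+\|S(dy)e\|_p+\|S(dx)(1-e)\|_p\\
&\le\|S(d(x-y))\|_p+\delta+\|S(dx)\|_{2p}\,(\|y\|_2/\delta)^{1/p}.
\end{aligned}
\end{equation}
Here $\|S(dx)\|_{2p}\le\alpha_{2p}\|x\|_{2p}$ for all $\s$. Take the limit
along $\U$, then let $y=y_m\to0$ in $L_2$, and finally let $\delta\to0$.
We obtain $\|x\|_{\HH_p^c}\le\liminf_m\|x-y_m\|_{\HH_p^c}$.
\end{proof}

From now on $\HH_p^c$ is a subspace of $L_{\min(p,2)}$. For $2\le p<\infty$,
\begin{equation}\label{pairH}
|\tau(x^*y)|\le\|x\|_{\HH_p^c}\|y\|_{\HH_{p'}^c}
\qquad(x\in\HH_p^c,\ y\in L_2).
\end{equation}
Indeed, for $x\in\M$ this is the limit of Lemma \ref{basic}(ii), and both
sides are continuous in $x\in\HH_p^c$ because $y\in L_2$.

\subsection{Duality}\label{ssdual}

Let $K\subset L_2$ be the set of weak limits along $\U$ of the families
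$(z_\s)$ with $\lim_{\s,\U}\|z_\s\|_{BMO^c(\s)}\le1$. These limits exist
since $\|z\|_2\le\|z\|_{BMO^c(\s)}$. The space $\BMO^c$ has as its unit ball
the $L_2$-closure of the absolutely convex set $K$.

\begin{proof}[Proof of Theorem \ref{duality}]
Let $2\le p<\infty$. Clarkson's inequality
$\|x+y\|^p+\|x-y\|^p\le2^{p-1}(\|x\|^p+\|y\|^p)$ holds in each $H_p^c(\s)$,
which is a subspace of an $L_p$-space. It passes to the limit, so $\HH_p^c$
is uniformly convex, hence reflexive. By \eqref{pairH}, the trace defines a
contraction $j:\HH_{p'}^c\to(\HH_p^c)^*$.

Given $y\in\M$ and $\s$, choose a column $\xi$ with $\|S(\xi)\|_p\le1$ and
$\sum_t\tau(\xi_t^*d_ty)=\|y\|_{H_{p'}^c(\s)}$. Then $x=P\xi\in L_p$
satisfies $\tau(x^*y)=\|y\|_{H_{p'}^c(\s)}$. Moreover
$\|x\|_{\HH_p^c}\le\alpha_p\gamma_p$ by Theorem \ref{PX}(ii) and
\eqref{monoH}. Thus $\|y\|_{\HH_{p'}^c}\le\alpha_p\gamma_p\|jy\|$, and $j$
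is an isomorphism onto a closed subspace. If $x\in\HH_p^c$ annihilates this
subspace, then $\tau(x^*y)=0$ for all $y\in\M$, so $x=0$ by Proposition
\ref{injH}. By reflexivity $j$ is onto, and also $(\HH_{p'}^c)^*=\HH_p^c$.

For the endpoint, apply Theorem \ref{PX}(iii), choosing for each $\s$ an
almost norming $z_\s$ with $\tau(z_\s^*y)\ge0$. This gives
$\sup_{z\in K}|\tau(z^*y)|\simeq\|y\|_{\HH_1^c}$ for $y\in L_2$. Since $L_2$
is dense in $\HH_1^c$, the unit ball of $(\HH_1^c)^*$ is a closed absolutely
convex subset of $L_2$, over which the same supremum equals
$\|y\|_{\HH_1^c}$. By the Hahn--Banach theorem, this ball and $\overline K$
are each contained in a multiple of the other.
\end{proof}

\section{Burkholder--Gundy inequalities}

\subsection{The discrete case}

\begin{prop}\label{BGsim}
Let $1<p<2$ and $x\in L_2$. For every $\s$ one can write $x=a+b$ with
\[
\|a\|_{H_p^c(\s)}+\|b\|_{H_p^r(\s)}\lesssim\|x\|_p
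\qquad\text{and}\qquad\|b\|_2\le2\|x\|_2 .
\]
\end{prop}

\begin{proof}
Theorem \ref{PX}(i) gives $x=a'+b'$ satisfying the first estimate. As $\s$
is fixed, a small perturbation in $L_p$ allows us to assume that
$a',b'\in L_2$. Apply Lemma \ref{cut} in $B(\ell_2(\s))\otimes\M$, with the
trace $\mathrm{Tr}\otimes\tau$, to the rows
\[
u=\sum_te_{0,t}\otimes d_tb',\qquad w=\sum_te_{0,t}\otimes d_tx .
\]
Since $|u^*|$ lies in the $(0,0)$ corner, $f$ acts on such rows by
multiplying every entry on the left by one projection $f_0\in\M$. So $v$ is
a row $(v_t)$, and $d_tx-v_t=f_0\,d_ta'$. Put
\[
a=P\big((f_0\,d_ta')_t\big),\qquad b=P\big((v_t)_t\big).
\]
Then $a+b=x$ and $\|b\|_2\le\|v\|_2\le2\|x\|_2$. By Theorem \ref{PX}(ii),
its row version and Lemma \ref{basic}(i),
\[
\|a\|_{H_p^c(\s)}\le\gamma_p\|a'\|_{H_p^c(\s)},\qquad
\|b\|_{H_p^r(\s)}\le\gamma_p\|v\|_p\le2\gamma_p\|b'\|_{H_p^r(\s)}.\qedhere
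\]
\end{proof}

\subsection{Proof of Theorem \ref{BG} for $1<p<2$}

By Proposition \ref{injH}, $\HH_p^c+\HH_p^r$ is a Banach space continuously
included in $L_p$. Let $x\in L_2$, and write $x=a_\s+b_\s$ as in
Proposition \ref{BGsim}. Both families are bounded in $L_2$, so they have
weak limits $a,b\in L_2$ along $\U$. For each $\rho$, the norm of
$H_p^c(\rho)$ is continuous on $L_2$, hence weakly lower semicontinuous.
By \eqref{monoH},
\begin{equation}\label{lsc}
\|a\|_{H_p^c(\rho)}\le\lim_{\s,\U}\|a_\s\|_{H_p^c(\rho)}
\le\beta_p\lim_{\s,\U}\|a_\s\|_{H_p^c(\s)}.
\end{equation}
The same applies to $b$ and the row norms. Thus every $x\in L_2$ has a
decomposition
\begin{equation}\label{decBG}
x=a+b,\qquad a,b\in L_2,\qquad
\|a\|_{\HH_p^c}+\|b\|_{\HH_p^r}\lesssim\|x\|_p .
\end{equation}
Since $L_2$ is dense in $L_p$ and the sum is complete, $L_p$ is continuously
included in $\HH_p^c+\HH_p^r$.\qed

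\subsection{Proof of Theorem \ref{BG} for $2\le p<\infty$}

The case $p=2$ is trivial, and we already know that
$L_p\subset\HH_p^c\cap\HH_p^r$ continuously. Let $p>2$,
$x\in\HH_p^c\cap\HH_p^r$ and $y\in L_2$. Decompose $y=a+b$ by \eqref{decBG}
with the exponent $p'$. By \eqref{pairH} and its row version,
\[
|\tau(x^*y)|\le\|x\|_{\HH_p^c}\|a\|_{\HH_{p'}^c}
+\|x\|_{\HH_p^r}\|b\|_{\HH_{p'}^r}
\lesssim\|x\|_{\HH_p^c\cap\HH_p^r}\|y\|_{p'} .
\]
Hence $x\in L_p$ and $\|x\|_p\lesssim\|x\|_{\HH_p^c\cap\HH_p^r}$.\qed

\begin{remark}
The factor $\gamma_p$ can be removed afterwards. For $p\ge2$, now that the
two sets coincide, Theorem \ref{PX}(i) passes to the limit with the same
constants. For $1<p<2$, any $a\in L_p$ with
$\lim_{\s,\U}\|a\|_{H_p^c(\s)}<\infty$ defines a functional on $\HH_{p'}^c$,
so $a\in\HH_p^c$ by Theorem \ref{duality}. By \eqref{monoH} and
approximation, its norm is that limit. We may therefore apply \eqref{lsc}
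to weak $L_p$-limits of the uncorrected decompositions. This gives
$\|x\|_{\HH_p^c+\HH_p^r}\le\alpha_p\beta_p\|x\|_p$, the bound of \cite{JP}.
\end{remark}

\section{The $\h_p^c$-spaces}

\subsection{The discrete case}

We need the dual Doob inequality and its reverse.

\begin{theorem}[\cite{Ju}; {\cite[Theorem 7.1]{JX}}]\label{doob}
For positive $a_t\in L_{\max(r,1)}$, $t\in\s$,
\begin{align*}
\Big\|\sum_t\E_{t^-}a_t\Big\|_r&\le C_r\Big\|\sum_ta_t\Big\|_r
&&(1\le r<\infty),\\
\Big\|\sum_ta_t\Big\|_r&\le2^{1/r}\Big\|\sum_t\E_{t^-}a_t\Big\|_r&&(0<r<1).
\end{align*}
\end{theorem}

Taking $a_t=|d_tx|^2$, we get
\begin{equation}\label{hH}
\begin{aligned}
\|x\|_{H_p^c(\s)}&\lesssim\|x\|_{h_p^c(\s)}\le\|x\|_2&&(1\le p\le2),\\
\|x\|_2&\le\|x\|_{h_p^c(\s)}\lesssim\|x\|_{H_p^c(\s)}&&(2\le p<\infty).
\end{aligned}
\end{equation}
So $L_{\max(p,2)}$ is dense in $\h_p^c$, and $\h_p^c$ maps naturally into
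$L_{\min(p,2)}$. Next let $\rho\subset\s$ and $x\in L_2$. For $t\in\rho$ put
$a_t=\sum_{k\in I_t}\E_{k^-}|d_k^\s x|^2$, where $k^-$ is taken in $\s$. By
\eqref{blocks} and orthogonality, $\E_{t^-}a_t=\E_{t^-}|d_t^\rho x|^2$, where
$t^-$ is taken in $\rho$. Theorem \ref{doob} gives
\begin{equation}\label{monoh}
\|x\|_{h_p^c(\s)}\le2^{1/p}\|x\|_{h_p^c(\rho)}\qquad(1\le p<2).
\end{equation}

We include the proof of the following known estimate
\cite{Cu,R1,JRWZ}.

\begin{lemma}\label{cuc}
For $y\in\M$ there is a decreasing family of projections $q_t\in\M_t$,
$t\in\s$, such that
\[
\tau(1-q_1)\le4\|y\|_1,\qquad
\big\|(q_t\,d_ty\,q_{t^-})_t\big\|_2\le6\|y\|_1^{1/2}.
\]
\end{lemma}

\begin{proof}
Suppose first that $y\ge0$, and write $y_t=\E_ty$. Put
$q_0=\one_{[0,1]}(y_0)$ and
$q_t=q_{t^-}\one_{[0,1]}(q_{t^-}y_tq_{t^-})$ for $t>0$. Each of the
projections $e=1-q_0\in\M_0$ and $e=q_{t^-}-q_t\in\M_t$ satisfies
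$\tau(e)\le\tau(ey)$. Summing, we get $\tau(1-q_1)\le\|y\|_1$.

Let $z_t=q_ty_tq_t$, so that $0\le z_t\le1$. For $t>0$, the projection $q_t$
commutes with $q_{t^-}y_tq_{t^-}$. Therefore
$q_t\,d_ty\,q_{t^-}=q_t(z_t-z_{t^-})$ and $\E_{t^-}z_t\le z_{t^-}$. The
latter gives
\begin{align*}
\|z_t-z_{t^-}\|_2^2
&=\tau(z_t^2-z_{t^-}^2)+2\tau\big(z_{t^-}(z_{t^-}-\E_{t^-}z_t)\big)\\
&\le\tau(z_t^2-z_{t^-}^2)+2\tau(z_{t^-}-z_t).
\end{align*}
Since $q_0\,d_0y\,q_0=z_0$, summation yields
\[
\sum_t\|q_t\,d_ty\,q_{t^-}\|_2^2\le\tau(z_1^2)+2\tau(z_0-z_1)
\le2\tau(z_0)\le2\|y\|_1 .
\]
In general, write $y=y^{(1)}-y^{(2)}+iy^{(3)}-iy^{(4)}$ with $y^{(k)}\ge0$
and $\|y^{(k)}\|_1\le\|y\|_1$. Let $q_t$ be the infimum of the four
corresponding projections, and note that $4\sqrt2\le6$.
\end{proof}

\subsection{Injectivity}

\begin{prop}\label{injh}
For $1\le p<\infty$, the map $\h_p^c\to L_{\min(p,2)}$ is injective.
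\end{prop}

\begin{proof}
For $p\ge2$, inequality \eqref{inj1} holds with $s$ in place of $S$, with
the same proof. Since $\|s(dx)\|_{2p}\lesssim\|x\|_{2p}$ by \eqref{hH}, we
conclude as before.

Let $1\le p<2$. Fix $x,y\in\M$ and $\s$. Take the projections of Lemma
\ref{cuc} for $y$, and put $q=q_1$ and $N(\xi)=\|s(\xi)q\|_p$. Then
$N(\xi)\le\|\xi\|_2$. Also $N(\xi)=N((\xi_tq_{t^-})_t)$, because
$q_{t^-}\in\M_{t^-}$ and $q_{t^-}q=q$. We split
\[
dx=q\,d(x-y)+q\,dy+(1-q)\,dx
\]
and estimate the three terms:
\begin{align*}
N(q\,d(x-y))&\le\|x-y\|_{h_p^c(\s)},\\
N(q\,dy)&\le\|(q\,d_ty\,q_{t^-})_t\|_2\le6\|y\|_1^{1/2},\\
N((1-q)\,dx)&\le\|(1-q)\,dx\|_2=\|(1-q)S(dx^*)\|_2
\le\alpha_4\|x\|_4\,\tau(1-q)^{1/4}.
\end{align*}
Moreover $\|s(dx)(1-q)\|_p\le\|x\|_2\,\tau(1-q)^{1/p-1/2}$. By Lemma
\ref{basic}(i), these bounds add up to
\begin{equation}\label{inj2}
\begin{aligned}
\|x\|_{h_p^c(\s)}\le{}&\|x-y\|_{h_p^c(\s)}+6\|y\|_1^{1/2}\\
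&+\alpha_4\|x\|_4(4\|y\|_1)^{1/4}+\|x\|_2(4\|y\|_1)^{1/p-1/2}.
\end{aligned}
\end{equation}
The last three terms do not depend on $\s$, and tend to $0$ with $\|y\|_1$.
Take the limit along $\U$ and apply Lemma \ref{closable}.
\end{proof}

As for \eqref{pairH}, Lemma \ref{basic}(ii) now gives, for $2\le p<\infty$,
\begin{equation}\label{pairh}
|\tau(x^*y)|\le\|x\|_{\h_p^c}\|y\|_{\h_{p'}^c}
\qquad(x\in\h_p^c,\ y\in L_2).
\end{equation}

\section{Davis and Burkholder--Rosenthal inequalities}

\subsection{The discrete case}

\begin{theorem}[\cite{JM,Pe}]\label{davis}
For $1\le p<2$, $H_p^c(\s)=h_p^d(\s)+h_p^c(\s)$, with constants depending
only on $p$. Here $h_p^c(\s)$ is the completion of $\M$ for its norm.
\end{theorem}

\begin{prop}\label{Dsim}
Let $1\le p<2$ and $x\in L_2$. For every $\s$ one can write $x=a+b$ with
\[
\|a\|_{h_p^d(\s)}+\|b\|_{h_p^c(\s)}\lesssim\|x\|_{H_p^c(\s)}
\qquad\text{and}\qquad\|a\|_2\le2\|x\|_2 .
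\]
\end{prop}

\begin{proof}
Theorem \ref{davis} gives $x=a'+b'$ satisfying the first estimate.
Approximate $b'$ in $h_p^c(\s)$ by an element of $\M$. The error is small
in $L_p$, hence in $h_p^d(\s)$, and can be added to $a'$. So we may assume
that $a',b'\in L_2$.

Apply Lemma \ref{cut} in $\bigoplus_{t\in\s}\M$, with the sum of the traces,
to $u=da'$ and $w=dx$. We get $f=(f_t)$ and $v=(v_t)$ with
$d_tx-v_t=f_t\,d_tb'$. Put $a=Pv$ and $b=P((f_t\,d_tb')_t)$. Then $a+b=x$,
\[
\|a\|_2\le\|v\|_2\le2\|x\|_2,\qquad
\|a\|_{h_p^d(\s)}\le2\|v\|_p\le4\|a'\|_{h_p^d(\s)} .
\]
For $z\in L_2$, orthogonality and the Kadison--Schwarz inequality give
$\E_{t^-}|d_tz|^2\le\E_{t^-}|\E_tz|^2\le\E_{t^-}|z|^2$. With $z=f_t\,d_tb'$
we obtain $\E_{t^-}|d_tb|^2\le\E_{t^-}|d_tb'|^2$. Hence
$\|b\|_{h_p^c(\s)}\le\|b'\|_{h_p^c(\s)}$.
\end{proof}

\subsection{The diagonal spaces}\label{ssdiag}

On positive operators, $B\mapsto\tau(B^{p/2})$ is subadditive for $p\le2$
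and superadditive for $p\ge2$. Thus
\begin{equation}\label{dH}
\|x\|_{H_p^c(\s)}\le\|x\|_{h_p^d(\s)}\quad(p\le2),\qquad
\|x\|_{h_p^d(\s)}\le\|x\|_{H_p^c(\s)}\quad(p\ge2).
\end{equation}
Let $1\le p<2$. Then $\|x\|_p\le\beta_p\|x\|_{h_p^d(\s)}$. Applying this to
each $d_t^\rho x$ and using \eqref{blocks}, we get
\begin{equation}\label{monod}
\|x\|_{h_p^d(\rho)}\le\beta_p\|x\|_{h_p^d(\s)}\qquad(\rho\subset\s).
\end{equation}
So $\|\cdot\|_{\h_p^d}$ is equivalent to $\sup_\s\|\cdot\|_{h_p^d(\s)}$. This
supremum is lower semicontinuous on $L_p$ and dominates a multiple of
$\|\cdot\|_p$. It follows that $\{x\in L_p:\|x\|_{\h_p^d}<\infty\}$ is a
Banach space. The space $\h_p^d$ is the closure in it of its intersection
with $L_2$.

For $2\le p<\infty$, the space $\J_p^d$ has as its unit ball the
$L_2$-closure of
\[
\{x\in L_2:\|x\|_{\h_p^d}\le1,\ \|x\|_2\le1\}.
\]
For $x$ in this set and $y\in L_2\cap\h_{p'}^d$, $p>2$, H\"older's inequality
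on each partition gives $|\tau(x^*y)|\le\|y\|_{\h_{p'}^d}$. This passes to the
$L_2$-closure, so
\begin{equation}\label{paird}
|\tau(x^*y)|\le\|x\|_{\J_p^d}\|y\|_{\h_{p'}^d}
\qquad(x\in\J_p^d,\ y\in L_2\cap\h_{p'}^d).
\end{equation}

\subsection{Proof of Theorem \ref{BR}(i) for $1\le p<2$}

All three spaces are subspaces of $L_p$. By \eqref{hH}, \eqref{dH} and
density, the Banach space $\h_p^d+\h_p^c$ is continuously included in
$\HH_p^c$. Let $x\in L_2$, write $x=a_\s+b_\s$ as in Proposition \ref{Dsim},
and let $a,b$ be the weak limits in $L_2$ along $\U$. The norms of
$h_p^d(\rho)$ and $\h_p^c$ are continuous on $L_2$, hence weakly lower
semicontinuous. By \eqref{monod} and \eqref{monoh},
\begin{align*}
\|a\|_{h_p^d(\rho)}&\le\lim_{\s,\U}\|a_\s\|_{h_p^d(\rho)}
\le\beta_p\lim_{\s,\U}\|a_\s\|_{h_p^d(\s)}\quad\text{for all }\rho,\\
\|b\|_{\h_p^c}&\le\lim_{\s,\U}\|b_\s\|_{\h_p^c}
\le2^{1/p}\lim_{\s,\U}\|b_\s\|_{h_p^c(\s)} .
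\end{align*}
Thus every $x\in L_2$ has a decomposition
\begin{equation}\label{decD}
x=a+b,\quad a\in L_2\cap\h_p^d,\quad b\in L_2,\quad
\|a\|_{\h_p^d}+\|b\|_{\h_p^c}\lesssim\|x\|_{\HH_p^c}.
\end{equation}
The reverse inclusion follows, since $L_2$ is dense in $\HH_p^c$.\qed

\subsection{Proof of Theorem \ref{BR}(i) for $2\le p<\infty$}

For $p=2$ all the spaces are $L_2$. Let $p>2$. By \eqref{hH}, \eqref{dH} and
the density of $\M$, the space $\HH_p^c$ is continuously included in
$\J_p^d\cap\h_p^c$. Conversely, let $x\in\J_p^d\cap\h_p^c$ and $y\in L_2$.
Decompose $y=a+b$ by \eqref{decD} with the exponent $p'$. By \eqref{paird}
and \eqref{pairh},
\[
|\tau(x^*y)|\le\|x\|_{\J_p^d}\|a\|_{\h_{p'}^d}+\|x\|_{\h_p^c}\|b\|_{\h_{p'}^c}
\lesssim\|x\|_{\J_p^d\cap\h_p^c}\|y\|_{\HH_{p'}^c}.
\]
Theorem \ref{duality} provides $x'\in\HH_p^c$ with
$\|x'\|_{\HH_p^c}\lesssim\|x\|_{\J_p^d\cap\h_p^c}$ and
$\tau((x-x')^*y)=0$ for all $y\in L_2$. Hence $x=x'$.\qed

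\subsection{Proof of Theorem \ref{BR}(ii)}

The map $x\mapsto x^*$ is an isometry of $\h_p^d$ and of $\J_p^d$. So (i)
also holds for rows, with the same diagonal spaces. Substitute the column
and row versions of (i) into Theorem \ref{BG}.\qed

\section*{Appendix}

The appendix of \cite{JP} lists four problems about the endpoint $p=1$. The
last one asks whether $\h_1^c$ embeds injectively into $L_1$, and
Proposition \ref{injh} shows that it does. We know of no earlier solution.
We do not address the other three, which concern $\HH_1^c$, $\BMO^c$ and
$\HH_1$. In particular, the proof of Proposition \ref{BGsim} does not extend
to $p=1$, since it uses Stein's inequality.

\end{document}
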